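\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\df}{{\rm def}}
\newcommand{\hgt}{{\rm ht}}

\begin{document}
\begin{center}
{\bf\Large Newton polytopes in the Schur basis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
The nonzero multidegrees of an irreducible subvariety of a product of projective spaces are indexed by the lattice points of a generalized permutahedron. We extend this theorem to products of Grassmannians, where Schur polynomials take the place of monomials. To globally generated vector bundles on an arbitrary irreducible projective variety we attach a polytope, cut out of the dominant chamber by inequalities with coefficients $0$ and $1$. It contains the index of every nonzero Schur number, and every one of its lattice points with distinct parts indexes a nonzero Schur number. The restriction cannot be dropped: we construct a subvariety of $\Gr(6,14)$ whose Schur support has a hole. The proof rests on an analogue of Rado's transversal theorem for bilinear maps. As consequences, we obtain saturation at partitions with distinct parts for $k$-Schur functions and for Schur modules of arbitrary diagrams, and saturation at all regular weights for every closed invariant subvariety of the representation space of any quiver.

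\smallskip
\noindent\emph{AMS Mathematics Subject Classification 2020:} 05E05, 14M15, 52B40, 16G20

\noindent\emph{Keywords:} Saturated Newton polytope, M-convex, Schur class, $k$-Schur function, Schur module, quiver representation

\section{Introduction}

Let $f=\sum_\lambda c_\lambda s_\lambda$ be a homogeneous symmetric function, expanded in Schur functions. Its \emph{Schur support} is $\supp_S(f)=\{\lambda\mid c_\lambda\neq0\}$, and its \emph{Schur--Newton polytope} is
\[{\rm Newton}_S(f)={\rm conv}\left(\lambda\mid\lambda\in\supp_S(f)\right),\]
where a partition is viewed as the vector of its parts. With monomials in place of Schur functions, these are the usual support and Newton polytope of a polynomial.

The monomial case is well understood. Monical, Tokcan and Yong \cite{MTY} called a Newton polytope \emph{saturated} if all of its lattice points lie in the support. A homogeneous polynomial is \emph{M-convex} if its Newton polytope is saturated and every edge is parallel to a difference of two unit vectors. Schubert and key polynomials are M-convex by Fink, M\'esz\'aros and St.~Dizier \cite{FMS}, and so is every Lorentzian polynomial by Br\"and\'en and Huh \cite{BH}. Wang, Zhang and Zhang \cite{WZZ} proved M-convexity for dual $k$-Schur and affine Stanley symmetric polynomials, and conjectured it for $k$-Schur polynomials.

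Many results of this kind have a common explanation. If $L_1,\ldots,L_m$ are globally generated line bundles on an irreducible projective variety, then the exponents $\alpha$ with $\int\prod_s c_1(L_s)^{\alpha_s}>0$ form an M-convex set. This is due to Debarre \cite{Deb} and to Castillo, Cid-Ruiz, Li, Monta\~no and Zhang \cite{CCLMZ}. On a general cotangent space it reduces to the following theorem of Rado.

\begin{thm}[\cite{Rado}]\label{thm-Rado}
Let $U_1,\ldots,U_m$ be subspaces of a vector space, and let $\alpha\in\mathbb N^m$. One can choose $\alpha_s$ vectors from each $U_s$, all of them together linearly independent, if and only if $\sum_{s\in I}\alpha_s\le\dim\sum_{s\in I}U_s$ for every $I\subseteq\{1,\ldots,m\}$.
\end{thm}

For vector bundles $E_1,\ldots,E_m$ of higher rank, the corresponding numbers are the \emph{Schur numbers}
\begin{equation}\label{eq-schur-number}
c_\lambda=\int_X s_{\lambda^1}(E_1)\cdots s_{\lambda^m}(E_m).
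\end{equation}
For globally generated bundles these are the Schubert coefficients of subvarieties of products of Grassmannians. They include Littlewood--Richardson coefficients and the Schur coefficients of $k$-Schur functions. Their nonnegativity, and their positivity for an ample bundle, go back to Fulton and Lazarsfeld \cite{FL}. Larson and Stapledon \cite{LS} and Li \cite{Li} have recently extended nonnegativity to matroids and flag matroids, and Huang, Huh, Micha{\l}ek, Wang and Wang \cite{HHMWW} studied which classes come from irreducible varieties.

Much less is known about which Schur numbers vanish. The convexity results that we know concern generic objects, notably the saturation theorems of Knutson and Tao \cite{KT} for Littlewood--Richardson coefficients and of Derksen and Weyman \cite{DW} for semi-invariants of quivers. For special objects saturation fails, and Chindris \cite{Chi} showed that it fails for some orbit closure of every wild acyclic quiver.

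The present paper treats arbitrary irreducible varieties. Call $\lambda=(\lambda^1,\ldots,\lambda^m)$ \emph{strict} if no $\lambda^s$ has a repeated positive part. Our main result, Theorem \ref{thm-main}, says that for strict $\lambda$ the number $c_\lambda$ is positive exactly when $\lambda$ satisfies a system of inequalities of the same form as in Theorem \ref{thm-Rado}. In particular, \emph{every strict lattice point of the Schur--Newton polytope lies in the Schur support}. Away from the walls of the dominant chamber, the polytope defined by our inequalities looks like an integral generalized permutahedron. For line bundles every $\lambda$ is strict, and we recover the theorem on multidegrees.

For $\lambda$ with repeated parts we obtain less, namely a bound on the distance to the support and a sufficient condition for positivity. In particular we do not reprove the full Knutson--Tao theorem. Some loss is unavoidable, because Example \ref{ex-hole} gives an irreducible variety whose Schur support is not saturated.

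Several ingredients of the proof are borrowed. The passage to tangent spaces is Belkale's \cite{Bel}. Inequalities like ours govern the corresponding asymptotic problems in the work of King \cite{King} and Franks \cite{Fra}. Our dimension count is that of Schofield \cite{Sch} and Crawley-Boevey \cite{CB}. It leaves an error term, the dimension of a family of subspaces, which Crawley-Boevey makes negligible by passing to large multiples. We remove this term without passing to multiples. A complete family of dimension $y$ must reach a Schubert cell of dimension at least $y$ lower than the cell in which it starts, and for strict $\lambda$ this gain cancels the error.

Section \ref{sec-pre} fixes notation and reduces Schur numbers to linear algebra. Section \ref{sec-main} proves the rank formula and the main theorem, and gives the counterexamples. Section \ref{sec-app} treats $k$-Schur functions, Schur modules and quiver representations. Section \ref{sec-future} lists some open problems.

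\section{Preliminaries}\label{sec-pre}

All varieties and vector spaces are over $\C$. For Schubert calculus we refer to \cite{Ful}.

\subsection{Multipartitions and Schubert cells}

Fix positive integers $n_1,\ldots,n_m$, and let $R=\{(s,i)\mid 1\le s\le m,\ 1\le i\le n_s\}$ be the set of \emph{rows}. The rows with a given $s$ form a \emph{block}. For $x\in\mathbb R^R$ and $I\subseteq R$, put $x(I)=\sum_{p\in I}x_p$. We call $x$ \emph{dominant} if it weakly decreases along each block, and \emph{regular} if it strictly decreases along each block.

A \emph{multipartition} is a dominant vector $\lambda\in\mathbb N^R$. Its $s$-th block is a partition $\lambda^s$, and $|\lambda|=\lambda(R)$. We identify $\lambda$ with its set of \emph{cells} $(s,i,j)$, where $1\le j\le\lambda_{s,i}$. Cells with the same $s$ are ordered componentwise. Let $R(\lambda)$ be the set of nonzero rows of $\lambda$, and define
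\[\varepsilon(\lambda)=\min_\mu\sum_{p\in R(\lambda)}|\lambda_p-\mu_p|,\]
where $\mu\in\mathbb Z^{R(\lambda)}$ strictly decreases along each block. Thus $\varepsilon(\lambda)=0$ if and only if $\lambda$ is strict.

Let $A_s$ be a vector space with basis $a_{s,1},\ldots,a_{s,n_s}$, and let $A_{s,i}$ be the span of the first $i$ basis vectors. By a \emph{graded subspace} we mean $S=\bigoplus_sS_s$ with $S_s\subseteq A_s$. Its \emph{position} is
\[I(S)=\{(s,i)\mid S_s\cap A_{s,i}\neq S_s\cap A_{s,i-1}\}.\]
If $S\subseteq S'$, then $I(S)\subseteq I(S')$. With the convention $x_{s,n_s+1}=0$, summation by parts gives
\begin{equation}\label{eq-abel}
x(I(S))=\sum_{(s,i)\in R}(x_{s,i}-x_{s,i+1})\dim(S_s\cap A_{s,i}).
\end{equation}

The graded subspaces of position $I$ form a Schubert cell $C_I$ in a product of Grassmannians. Write $J\le I$ if, in each block, $J$ and $I$ have the same size and the $t$-th smallest element of $J$ is at most that of $I$ for all $t$. Then $\overline{C_I}=\bigcup_{J\le I}C_J$. Moreover, $\overline{C_I}\setminus C_I$ is a hyperplane section of $\overline{C_I}$, namely the zero set of the product of the Pl\"ucker coordinates indexed by the blocks of $I$. Put $\hgt(I)=\sum_{(s,i)\in I}i$.

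\begin{prop}\label{prop-special}
Let $Y\subseteq C_I$ be a nonempty locally closed set of dimension $y$. Then $\overline Y$ meets a cell $C_J$ with $J\le I$ and $\hgt(J)\le\hgt(I)-y$.
\end{prop}

\begin{proof}
We use induction on $y$. For $y=0$ take $J=I$. For $y>0$ we may assume that $Y$ is irreducible. The projective variety $\overline Y$ is not contained in the hyperplane above, so it meets it in a nonempty set of dimension $y-1$. This set is covered by the cells $C_K$ with $K<I$. Hence $\overline Y\cap C_K$ has dimension $y-1$ for one such $K$. Since $\hgt(K)\le\hgt(I)-1$, the induction hypothesis applied to $\overline Y\cap C_K$ finishes the proof.
\end{proof}

\subsection{Schur numbers and bilinear systems}

A \emph{bilinear system} $\beta$ is a family of bilinear maps $\beta_s:A_s\times B_s\to U$ of finite-dimensional spaces, where $\dim A_s=n_s$. Given bases $a=(a_{s,i})$ and vectors $g=(g_{s,j})$ with $g_{s,j}\in B_s$, attach to each cell the vector
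\[v_{(s,i,j)}=\beta_s(a_{s,i},g_{s,j})\in U.\]
Let $r_a(\lambda)$ be the maximum over $g$ of $\dim{\rm span}(v_c\mid c\in\lambda)$, and let $r(\lambda)=\max_ar_a(\lambda)$. Both maxima are attained on dense open sets. We call $\lambda$ \emph{independent} if $r(\lambda)=|\lambda|$. The span does not change if we add to $a_{s,i}$ a combination of earlier vectors $a_{s,i'}$, or to $g_{s,j}$ a combination of earlier vectors $g_{s,j'}$.

For a vector bundle $E$, let $s_\lambda(E)$ be the Schur polynomial in the Chern roots of $E$. The next proposition is the tangent space method of \cite{Bel}, applied to an arbitrary variety.

\begin{prop}\label{prop-tangent}
Let $X$ be an irreducible projective variety of dimension $d$, and let $E_1,\ldots,E_m$ be globally generated vector bundles on $X$ of ranks $n_1,\ldots,n_m$. There is a bilinear system with $\dim U=d$ such that, whenever $|\lambda|=d$, the number $c_\lambda$ in \eqref{eq-schur-number} is positive if $\lambda$ is independent and is zero otherwise. Every bilinear system whose values span $U$ arises in this way.
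\end{prop}

\begin{proof}
Embed $E_s^\vee$ as a subbundle of a trivial bundle with fiber $W_s$, where $\dim W_s\ge n_s+d$. This gives a morphism $\varphi:X\to\prod_s\Gr(n_s,W_s)$, and $s_{\lambda^1}(E_1)\cdots s_{\lambda^m}(E_m)$ is the pullback of the class of a product $\Omega_\lambda$ of Schubert varieties of total codimension $d$. For a smooth point $x$ with $\varphi(x)=(A_s)_s$, put $B_s=(W_s/A_s)^*$ and $U=T_x^*X$. The cotangent space of the $s$-th Grassmannian at $A_s$ is $A_s\otimes B_s$, so pulling back covectors defines a bilinear system $\beta^x$.

Suppose that $\varphi(x)$ lies in the open cell of $\Omega_\lambda$. The flags defining $\Omega_\lambda$ induce complete flags in $A_s$ and $B_s$. For bases $a$ and $g$ adapted to these flags, the conormal space of $\Omega_\lambda$ at $\varphi(x)$ has the basis $a_{s,i}\otimes g_{s,j}$, where $(s,i,j)\in\lambda$. All choices of flags in the $A_s$ and $B_s$ occur for suitable translates of $\Omega_\lambda$. Therefore $\lambda$ is independent for $\beta^x$ if and only if $\varphi$ meets the open cell of some translate of $\Omega_\lambda$ transversally at $x$.

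By Kleiman's theorem \cite{Kle}, the preimage of a general translate consists of exactly $c_\lambda$ points. They are smooth points of $X$, they map into the open cell, and the intersection is transverse at each of them. Conversely, a transverse intersection point persists under all small translations, so its existence forces $c_\lambda>0$. Hence $c_\lambda>0$ if and only if $\lambda$ is independent for some $\beta^x$. This is an open condition on $x$, the smooth locus is irreducible, and there are finitely many $\lambda$ of size $d$. So one general point $x$ serves for all $\lambda$.

Finally, let $\beta$ be a system whose values span $U$. We may enlarge each $B_s$ by a summand on which $\beta_s$ vanishes, since this changes no rank. Now $U^*$ is a linear subspace of $\prod_s{\rm Hom}(A_s,B_s^*)$, which is an affine chart of $\prod_s\Gr(n_s,A_s\oplus B_s^*)$. Let $X$ be its closure, and let $E_s$ be the dual of the tautological subbundle. Then $\beta^x\cong\beta$ at every point $x\in U^*$.
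\end{proof}

\section{Saturation of Schur supports}\label{sec-main}

By Proposition \ref{prop-tangent}, we have to decide which multipartitions are independent. Theorem \ref{thm-Rado} does not apply, because all rows of a block use the same vectors $g_{s,j}$. We shall see that a criterion of the same form holds once sets of rows are replaced by graded subspaces.

Fix a bilinear system and arbitrary bases $a$. For a graded subspace $S$, let $\beta(S)\subseteq U$ be the span of all $\beta_s(S_s,B_s)$, and put $\rho(S)=\dim\beta(S)$. Define
\[\df_a(\lambda)=\max_S\big(\lambda(I(S))-\rho(S)\big).\]
Taking $S=0$ shows that $\df_a(\lambda)\ge0$.

\begin{prop}\label{prop-key}
Let $\lambda$ be a multipartition and let $\kappa=|\lambda|-r_a(\lambda)$. Then $\kappa\ge\df_a(\lambda)$. Moreover, there is a graded subspace $S$ with $I(S)\subseteq R(\lambda)$ and
\begin{equation}\label{eq-key}
\kappa\le\lambda(I(S))-\rho(S)+\varepsilon(\lambda),
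\end{equation}
and $S$ can be chosen so that the term $\varepsilon(\lambda)$ may be omitted if $I(S)=\emptyset$ or $I(S)=R(\lambda)$.
\end{prop}

\begin{proof}
Let $h(s,j)$ be the height of the $j$-th column of $\lambda^s$. With $(s,j)$ running over the nonempty columns, put
\[W=\bigoplus_{s,j}A_{s,h(s,j)},\qquad G=\bigoplus_{s,j}B_s,\qquad \Phi_g(b)=\sum_{s,j}\beta_s(b_{s,j},g_{s,j})\quad(b\in W,\ g\in G).\]
Then $\dim W=|\lambda|$, and the image of $\Phi_g$ is the span of the vectors $v_c$ with $c\in\lambda$. So $\kappa$ is the dimension of $\ker\Phi_g$ for general $g$. For a graded subspace $S$, put
\[W_S=\bigoplus_{s,j}\left(S_s\cap A_{s,h(s,j)}\right).\]
By \eqref{eq-abel}, $\dim W_S=\lambda(I(S))$. Every $\Phi_g$ maps $W_S$ into $\beta(S)$, so $\kappa\ge\lambda(I(S))-\rho(S)$. This proves the first assertion.

For the second assertion we compute the dimension of
\[Z=\{(b,g)\in W\times G\mid\Phi_g(b)=0\}\]
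in two ways. Projecting to $G$ gives $\dim Z\ge\dim G+\kappa$. For $b\in W$, let $S(b)$ be the graded subspace whose $s$-th component is spanned by the vectors $b_{s,j}$. Then $I(S(b))\subseteq R(\lambda)$ and $b\in W_{S(b)}$. The map $g\mapsto\Phi_g(b)$ is linear, and its image is exactly $\beta(S(b))$.

For $I\subseteq R(\lambda)$ and $t\ge0$, consider the locally closed set $Y_{I,t}=\{S\in C_I\mid\rho(S)=t\}$. The pairs $(S,b)$ with $S\in Y_{I,t}$ and $b\in W_S$ form a vector bundle of rank $\lambda(I)$ over $Y_{I,t}$. The condition $S(b)=S$ defines an open subset of this bundle. Over that subset, the solutions $g$ of $\Phi_g(b)=0$ form a vector bundle of rank $\dim G-t$. The images of these finitely many bundles cover $Z$. Hence some nonempty $Y_{I,t}$, of dimension $y$ say, satisfies $\dim Z\le y+\lambda(I)+\dim G-t$. Therefore
\begin{equation}\label{eq-count}
\kappa\le y+\lambda(I)-t.
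\end{equation}

If $I=\emptyset$ or $I=R(\lambda)$, then $C_I$ is a point and $y=0$, and we take $S$ to be this point. Otherwise, Proposition \ref{prop-special} provides $S\in\overline{Y_{I,t}}$ whose position $J$ satisfies $J\le I$ and $\hgt(I)-\hgt(J)\ge y$. Then $J$ is a nonempty proper subset of $R(\lambda)$. Since $\rho(S)$ is the rank of a matrix depending algebraically on a basis of $S$, we have $\rho(S)\le t$.

Let $\mu$ attain the minimum in the definition of $\varepsilon(\lambda)$. It drops by at least one from each row to the next, so
\[\mu(J)-\mu(I)\ge\hgt(I)-\hgt(J)\ge y.\]
It follows that
\[y+\lambda(I)\le\lambda(J)+(\mu-\lambda)(J)-(\mu-\lambda)(I)\le\lambda(J)+\varepsilon(\lambda).\]
Together with \eqref{eq-count} and $\rho(S)\le t$, this gives \eqref{eq-key}.
\end{proof}

Our first main result follows at once.

\begin{thm}\label{thm-rank}
For every bilinear system, all bases $a$ and every multipartition $\lambda$,
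\[\df_a(\lambda)\le|\lambda|-r_a(\lambda)\le\df_a(\lambda)+\varepsilon(\lambda).\]
In particular, if $\lambda$ is strict, then $r_a(\lambda)=|\lambda|$ if and only if $\lambda(I(S))\le\rho(S)$ for every graded subspace $S$.
\end{thm}

When all $n_s$ equal $1$, this is Theorem \ref{thm-Rado} with $U_s=\beta_s(A_s,B_s)$.

\begin{rem}
A subspace $W'\subseteq W$ lies in $W_S$, where $S=\sum_{b\in W'}S(b)$, and $\sum_g\Phi_g(W')=\beta(S)$. Thus $\df_a(\lambda)$ is the largest amount by which the matrix space $\{\Phi_g\}$ shrinks a subspace. By \cite{FR}, its noncommutative rank is therefore $|\lambda|-\df_a(\lambda)$. So for strict $\lambda$ the commutative and noncommutative ranks agree, and for given rational $\beta$ and $a$ the algorithm of \cite{IQS} computes $r_a(\lambda)$ in deterministic polynomial time. For a single column, in contrast, $\{\Phi_g\}$ is an arbitrary space of matrices.
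\end{rem}

The next example shows that the upper bound in Theorem \ref{thm-rank} has the right order of magnitude.

\begin{exam}\label{ex-wedge}
Let $m=1$, $A=B=\C^n$, $U=\bigwedge^2\C^n$ and $\beta(a,g)=a\wedge g$. A subspace $S$ of dimension $p$ has $\rho(S)=p(2n-p-1)/2$. For $n=4$ and $\lambda=(2,2,1,1)$ we get $\df_a(\lambda)=0$, although the four vectors $a_i\wedge g_1$ are dependent. For $n=2h+1$ and $\lambda=(h^n)$ we again get $\df_a(\lambda)=0$. Here $r_a(\lambda)=h(2n-h-1)/2$, so $|\lambda|-r_a(\lambda)=h(h+1)/2=\varepsilon(\lambda)/2$.
\end{exam}

We also need an elementary augmentation property, which holds for all shapes. A cell $c\notin\nu$ is \emph{addable} to $\nu$ if $\nu\cup\{c\}$ is a multipartition.

\begin{prop}\label{prop-augment}
If $\nu\subseteq\lambda$ and $r(\nu)<r(\lambda)$, then some cell $c\in\lambda$ is addable to $\nu$ and satisfies $r(\nu\cup\{c\})=r(\nu)+1$. Consequently, every independent $\nu\subseteq\lambda$ extends inside $\lambda$ to an independent multipartition of size $r(\lambda)$.
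\end{prop}

\begin{proof}
Let $U_\nu$ be the span of the vectors attached to $\nu$. Choose a minimal cell $c=(s,i,j)$ of $\lambda$ such that $v_c\notin U_\nu$ for general $(a,g)$. It suffices to show that $c$ is addable.

Suppose that $j>1$ and $(s,i,j-1)\notin\nu$. By minimality, near a general point $(a,g)$ we have
\[v_{(s,i,j-1)}=\sum_{c'\in\nu}\gamma_{c'}v_{c'}\]
with regular functions $\gamma_{c'}$. Replace $g_{s,j-1}$ by $g_{s,j-1}+tg_{s,j}$ and differentiate at $t=0$. We obtain
\[v_c\equiv\sum_{i':\,(s,i',j-1)\in\nu}\gamma_{(s,i',j-1)}\,v_{(s,i',j)}\pmod{U_\nu}.\]
Each $i'$ in this sum is smaller than $i$, so the right-hand side lies in $U_\nu$ by minimality. This is a contradiction. If $i>1$ and $(s,i-1,j)\notin\nu$, the same argument with $a_{s,i-1}+ta_{s,i}$ gives a contradiction. Hence $c$ is addable.
\end{proof}

We now come to the main theorem. Let $\mathbf e_p$ denote the unit vector of a row $p$.

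\begin{thm}\label{thm-main}
Let $E_1,\ldots,E_m$ be globally generated vector bundles of ranks $n_1,\ldots,n_m$ on an irreducible projective variety $X$ of dimension $d$. Let $\Sigma$ be the set of multipartitions $\lambda$ of size $d$ with $c_\lambda>0$. There are integers $0\le\rho(I)\le d$, for $I\subseteq R$, such that the polytope
\[\Delta=\{x\in\mathbb R^R\mid x\text{ is dominant},\ x(R)=d,\ x(I)\le\rho(I)\text{ for all }I\subseteq R\}\]
has the following properties.
\begin{itemize}
\item[(1)] $\Sigma\subseteq\Delta$, and every strict multipartition in $\Delta$ belongs to $\Sigma$.
\item[(2)] For every multipartition $\lambda\in\Delta$, some member of $\Sigma$ contains all but at most $\varepsilon(\lambda)$ cells of $\lambda$. If moreover $\lambda(I)\le\rho(I)-\varepsilon(\lambda)$ for all nonempty proper subsets $I$ of $R(\lambda)$, then $\lambda\in\Sigma$.
\item[(3)] If a face of $\Delta$ contains a regular point, then its direction space is spanned by vectors of the form $\mathbf e_p-\mathbf e_q$. Every regular vertex of $\Delta$ is a lattice point.
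\item[(4)] Let $\lambda,\mu\in\Sigma$ with $\lambda$ strict, and let $\lambda_p>\mu_p$. Then there is a row $q$ with $\lambda_q<\mu_q$ and $\lambda-\mathbf e_p+\mathbf e_q\in\Sigma$.
\end{itemize}
\end{thm}

\begin{proof}
Take the bilinear system of Proposition \ref{prop-tangent}. Choose bases $a$ such that $r_a(\lambda)=r(\lambda)$ for all $\lambda$ of size $d$, and put
\[\rho(I)=\min\{\rho(S)\mid I(S)=I\}.\]
Since $\rho(R\setminus\{p\})\le d$, every point of $\Delta$ has nonnegative coordinates. A multipartition $\lambda$ of size $d$ lies in $\Delta$ if and only if $\df_a(\lambda)=0$. Thus (1) follows from Theorem \ref{thm-rank}.

For (2), let $\lambda\in\Delta$. Then $r(\lambda)\ge d-\varepsilon(\lambda)$ by Theorem \ref{thm-rank}. By Proposition \ref{prop-augment}, $\lambda$ contains an independent multipartition $\nu$ of size $r(\lambda)$. As $\rho(R)=d$, a multipartition whose rows are all sufficiently long has rank $d$. So $\nu$ extends to a member of $\Sigma$, again by Proposition \ref{prop-augment}. Under the additional hypothesis, Proposition \ref{prop-key} gives $|\lambda|-r_a(\lambda)\le0$, and so $\lambda\in\Sigma$.

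For (3), we may take a regular point $x$ in the relative interior of the face. Let $\mathcal L=\{I\mid x(I)=\rho(I)\}$. This family contains $\emptyset$ and $R$, and we claim that it is closed under union and intersection. Let $I,J\in\mathcal L$, and choose $S$ and $S'$ attaining the minima $\rho(I)$ and $\rho(J)$. For each row $(s,i)$ we have
\begin{equation}\label{eq-super}
\dim((S_s+S'_s)\cap A_{s,i})+\dim(S_s\cap S'_s\cap A_{s,i})\ge\dim(S_s\cap A_{s,i})+\dim(S'_s\cap A_{s,i}),
\end{equation}
with equality for $i=n_s$. Also $\beta(S+S')=\beta(S)+\beta(S')$ and $\beta(S\cap S')\subseteq\beta(S)\cap\beta(S')$. Using \eqref{eq-abel}, we get
\begin{align*}
x(I(S+S'))+x(I(S\cap S'))&\ge x(I)+x(J)=\rho(S)+\rho(S')\\
&\ge\rho(S+S')+\rho(S\cap S')\ge x(I(S+S'))+x(I(S\cap S')).
\end{align*}
So equality holds throughout, and both $I(S+S')$ and $I(S\cap S')$ belong to $\mathcal L$. Because $x$ is regular, \eqref{eq-super} is then an equality for every row. This says that the indicator vectors of $I(S+S')$ and $I(S\cap S')$ have the same sum as those of $I$ and $J$. Since $I(S\cap S')\subseteq I(S+S')$, these two sets are $I\cap J$ and $I\cup J$. This proves the claim.

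Choose a maximal chain $\emptyset=I_0\subset\cdots\subset I_l=R$ in $\mathcal L$, and put $K_t=I_t\setminus I_{t-1}$. Each $I\in\mathcal L$ is a union of sets $K_t$, for otherwise some $(I\cap I_t)\cup I_{t-1}$ would refine the chain. Hence the direction space of the face is $\{z\mid z(K_t)=0\text{ for all }t\}$. It is spanned by the vectors $\mathbf e_p-\mathbf e_q$ with $p$ and $q$ in the same $K_t$. If the face is a vertex, then every $K_t$ is a singleton, and the coordinates of $x$ are the integers $\rho(I_t)-\rho(I_{t-1})$.

For (4), strictness ensures that $\nu=\lambda-\mathbf e_p$ is a multipartition. It is independent of size $d-1$, and $r(\nu\cup\mu)=d$. Proposition \ref{prop-augment} adds to $\nu$ a cell of $\mu$. This cell lies in a row $q$ with $\mu_q>\nu_q$. Thus $q\ne p$ and $\mu_q>\lambda_q$.
\end{proof}

Since $\max_{\mu\in\Sigma}\mu(I)\le\rho(I)$, part (1) has the following consequence, which mentions only the support.

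\begin{cor}\label{cor-snp}
Suppose that $\Sigma\neq\emptyset$. A strict multipartition $\lambda$ of size $d$ belongs to $\Sigma$ if and only if
\[\lambda(I)\le\max_{\mu\in\Sigma}\mu(I)\qquad\text{for all }I\subseteq R.\]
In particular, every strict lattice point of ${\rm conv}(\Sigma)$ belongs to $\Sigma$.
\end{cor}

Example \ref{ex-wedge} shows that $\Delta$ can contain lattice points outside $\Sigma$. We now show that even ${\rm conv}(\Sigma)$ can. The construction uses the well-known fact that skew-symmetric $3\times3$ matrices are singular, while their $2\times2$ blow-up is not.

\begin{exam}\label{ex-hole}
There is an irreducible subvariety of $\Gr(6,14)$, of dimension $24$, for which
\[(8,8,8,0,0,0)\in\Sigma,\qquad(6,6,6,2,2,2)\in\Sigma,\qquad(7,7,7,1,1,1)\notin\Sigma.\]
The third partition is the midpoint of the first two.

Let $V=\C^3$, and put $A'=V$, $A''=\bigwedge^2V$, $B'=V\otimes\C^2$ and $B''=\C^2$. Take $m=1$ and
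\[A=A'\oplus A'',\qquad B=B'\oplus B'',\qquad U=\left(\textstyle\bigwedge^2V\otimes\C^2\right)\oplus(A''\otimes B'),\]
\[\beta(a'+a'',g'+g'')=\left(a'\wedge g'+a''\otimes g'',\ a''\otimes g'\right),\]
where $a'\wedge(w\otimes u)=(a'\wedge w)\otimes u$. The values of $\beta$ span $U$, and $\dim U=24$. By Proposition \ref{prop-tangent}, it suffices to show that $\lambda(t)=(8-t,8-t,8-t,t,t,t)$ is independent for $t=0,2$ and dependent for $t=1$.

For general $(a,g)$, the vectors $a''_1,a''_2,a''_3$ form a basis of $A''$, and $g'_1,\ldots,g'_6$ form a basis of $B'$. After subtracting earlier vectors we may assume that $a_4,a_5,a_6$ form a basis of $A'$ and that $g_7,g_8$ form a basis of $B''$. The $18$ cells $(i,j)$ with $i\le3$ and $j\le6$ give vectors projecting to a basis of $A''\otimes B'$, and all other cells give vectors projecting to zero. So $\lambda(t)$ is independent exactly when
\[\sum_{j=7}^{8-t}\textstyle\bigwedge^2V\otimes g_j+\displaystyle\sum_{j=1}^tV\wedge g'_j=\textstyle\bigwedge^2V\otimes\C^2\]
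for general $g$. This holds for $t=0$. For $t=1$, the image of $V\wedge g'_1$ modulo $\bigwedge^2V\otimes g_7$ has the form $V\wedge w$ with $w\in V$. Its dimension is at most $2$, so the equality fails.

For $t=2$, take bases $w_1,w_2,w_3$ of $V$ and $u_1,u_2$ of $\C^2$, and put
\[g'_1=w_1\otimes u_1+w_2\otimes u_2,\qquad g'_2=w_2\otimes u_1+w_3\otimes u_2.\]
A relation $b\wedge g'_1+c\wedge g'_2=0$ means that $b\wedge w_1+c\wedge w_2=0$ and $b\wedge w_2+c\wedge w_3=0$. In coordinates, the first equation gives $b_3=c_3=0$ and $b_2=c_1$. The second gives $b_1=c_1=0$ and $c_2=b_3$. Hence $b=c=0$, and the equality holds.
\end{exam}

\section{Saturation for $k$-Schur functions, Schur modules and quivers}\label{sec-app}

We give three applications. The first uses Theorem \ref{thm-main}, and the other two use Theorem \ref{thm-rank} directly.

\subsection{$k$-Schur functions}

Call a nonzero symmetric function \emph{realizable} if it equals $\sum_{|\lambda|=\dim X}\left(\int_Xs_\lambda(E)\right)s_\lambda$ for a globally generated bundle $E$ on an irreducible projective variety $X$. If $K$ is the kernel of a surjection from a trivial bundle onto $E$, then $K^\vee$ is globally generated and $s_\lambda(K^\vee)=s_{\lambda'}(E)$. So the involution $\omega$ preserves realizability.

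Lam \cite{Lam08} proved that the Schubert classes in the homology of the affine Grassmannian of ${\rm SL}_{k+1}$ are the $k$-Schur functions $s^{(k)}_\lambda$, under Bott's identification of this homology with $\mathbb Z[h_1,\ldots,h_k]$. The lattice model embeds each affine Schubert variety in an ordinary Grassmannian. On homology it induces the inclusion of $\mathbb Z[h_1,\ldots,h_k]$ into the ring of symmetric functions, up to $\omega$; see \cite{PS,Lam11}. Thus every $k$-Schur function is realizable.

\begin{thm}\label{thm-kschur}
Let $f$ be a realizable symmetric function, for instance a $k$-Schur function. Every partition with distinct parts that lies in ${\rm Newton}_S(f)$ belongs to $\supp_S(f)$, and the same holds for $\omega f$. Moreover, $\supp_S(f)$ has a greatest element in dominance order.
\end{thm}

\begin{proof}
The first statement is Corollary \ref{cor-snp} with $m=1$. For the second, let $d=\deg f$, let $n$ be the rank of $E$, and let $P_i$ be the rectangle with $i$ rows of length $d$. Then $r(P_n)=d$. By Proposition \ref{prop-augment} there are independent partitions $\nu_{(1)}\subseteq\cdots\subseteq\nu_{(n)}=\nu$ with $\nu_{(i)}\subseteq P_i$ and $|\nu_{(i)}|=r(P_i)$. In particular $\nu\in\supp_S(f)$. The first $i$ rows of any $\mu\in\supp_S(f)$ form an independent partition inside $P_i$. Hence $\mu_1+\cdots+\mu_i\le r(P_i)\le\nu_1+\cdots+\nu_i$.
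\end{proof}

A Schur positive symmetric polynomial whose Schur support has a greatest element in dominance order is M-convex \cite[Proposition 2.5]{MTY}. As a by-product, $k$-Schur polynomials are therefore M-convex, as predicted in \cite[Conjecture 5.3]{WZZ}.

\subsection{Schur modules of diagrams}

Let $D\subseteq\{1,\ldots,n\}\times\{1,\ldots,l\}$ be any set of cells, with columns $D_1,\ldots,D_l\subseteq\{1,\ldots,n\}$. Let $V$ have basis $w_1,\ldots,w_n$. The \emph{Schur module} $\mathcal S^D$ is the $\GL(V)$-submodule of $\bigotimes_q\bigwedge^{|D_q|}V$ generated by $\bigotimes_q\bigwedge_{p\in D_q}w_p$; see \cite{Mag}. Let $ND$ be the diagram obtained by repeating each column $N$ times. For $S\subseteq V^*$, let $S|_{D_q}$ be the space of restrictions of elements of $S$ to ${\rm span}(w_p\mid p\in D_q)$. We write $V_\lambda$ for the irreducible module of highest weight $\lambda$.

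\begin{thm}\label{thm-diagram}
Let $\lambda$ be a partition of $|D|$ into at most $n$ distinct parts. The following are equivalent.
\begin{itemize}
\item[(1)] $V_\lambda$ occurs in $\mathcal S^D$.
\item[(2)] $V_{N\lambda}$ occurs in $\mathcal S^{ND}$ for some $N\ge1$.
\item[(3)] For some basis of $V^*$, every subspace $S\subseteq V^*$ satisfies $\lambda(I(S))\le\sum_q\dim S|_{D_q}$.
\end{itemize}
\end{thm}

\begin{proof}
Let $u_1,\ldots,u_l$ be a basis of $\C^l$, and put
\[\omega_D=\bigwedge_{(p,q)\in D}w_p\otimes u_q\ \in\ \textstyle\bigwedge^{|D|}(V\otimes\C^l)=\displaystyle\bigoplus_\mu V_\mu(V)\otimes V_{\mu'}(\C^l).\]
The $\GL(V)$-module generated by $\omega_D$ is $\mathcal S^D$. So $V_\mu$ occurs in $\mathcal S^D$ if and only if the $\mu$-component of $\omega_D$ is nonzero. The $\mu$-component of the dual space is spanned by the orbit of its highest weight vector, that is, by the vectors $\bigwedge_{(i,j)\in\mu}a_i\otimes g_j$. Pairing such a vector with $\omega_D$ gives the determinant of the vectors $\beta(a_i,g_j)$, where
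\[\beta:V^*\times(\C^l)^*\to\C^D,\qquad\beta(a,g)=\big(a(w_p)g(u_q)\big)_{(p,q)\in D}.\]
Hence, for any partition $\mu$ of $|D|$, the module $V_\mu$ occurs in $\mathcal S^D$ if and only if $\mu$ is independent for $\beta$.

For this system $\rho(S)=\sum_q\dim S|_{D_q}$, and replacing $D$ by $ND$ multiplies $\rho$ by $N$. The lower bound in Theorem \ref{thm-rank} now shows that (2) implies (3), and the upper bound shows that (3) implies (1). Clearly (1) implies (2).
\end{proof}

\subsection{Invariant varieties of quiver representations}

Let $Q$ be a finite quiver with vertices $1,\ldots,m$. Loops and oriented cycles are allowed. Place the space $A_s$ at the vertex $s$. The group $H=\prod_s\GL(A_s)$ acts on ${\rm Rep}=\bigoplus_{s\to t}{\rm Hom}(A_s,A_t)$, and its irreducible modules $V_\lambda$ are indexed by the dominant vectors $\lambda\in\mathbb Z^R$. For acyclic $Q$, the highest weights of $\C[{\rm Rep}]$ form a saturated semigroup as a consequence of \cite{DW}. For orbit closures this fails already for one-dimensional $V_\lambda$ \cite{Chi}. The next theorem confines all such failures to the walls of the dominant chamber.

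\begin{thm}\label{thm-quiver}
Let $X\subseteq{\rm Rep}$ be any closed $H$-stable subvariety, and let $\lambda\in\mathbb Z^R$ be regular. If $V_{N\lambda}$ occurs in $\C[X]$ for some $N\ge1$, then $V_\lambda$ occurs in $\C[X]$.
\end{thm}

\begin{proof}
Let $\mathcal B\subseteq H$ be the stabilizer of the flags $A_{s,i}$, and let $\chi_\lambda$ be the character of $\mathcal B$ given by $\lambda$. A highest weight vector of weight $\lambda$ in $\C[X]$ is a nonzero function $F$ with $F(b\cdot x)=\chi_\lambda(b)^{-1}F(x)$ for all $b\in\mathcal B$. Let $f$ be a highest weight vector of weight $N\lambda$, and choose $x_0\in X$ with $f(x_0)\neq0$. Since the scalars act trivially on ${\rm Rep}$, we have $\lambda(R)=0$.

We first show, as in \cite{King}, that
\begin{equation}\label{eq-king}
\lambda(I(S))\le0\qquad\text{for every subrepresentation $S$ of $x_0$.}
\end{equation}
Choose bases adapted to both the flags and $S$. Let $\tau(z)\in\mathcal B$ multiply the basis vectors in $S$ by $z$ and fix the others. Because $S$ is a subrepresentation, $\tau(z)\cdot x_0$ has a limit in $X$ as $z\to0$. Hence $f(\tau(z)\cdot x_0)=z^{-N\lambda(I(S))}f(x_0)$ stays bounded, and \eqref{eq-king} follows.

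Choose a positive integer $M$ so large that $\lambda^+=\lambda+(M,\ldots,M)$ has positive entries. Then $\lambda^+$ is a strict multipartition. Put $U=\bigoplus_tA_t^{\oplus M}$, so that $\dim U=|\lambda^+|$. Let $B_s$ have as a basis the pairs $(\pi,h)$, where $1\le h\le M$ and $\pi$ is a path, possibly trivial, that starts at $s$ and has length at most $|R|$. For $x\in{\rm Rep}$, define a bilinear system by letting $\beta^x_s(a,(\pi,h))$ be the vector $x_\pi(a)$, placed in the $h$-th copy of the space at the end of $\pi$.

For $\beta^{x_0}$ we have $\rho(S)=M\dim\langle S\rangle$, where $\langle S\rangle$ is the subrepresentation generated by $S$. By \eqref{eq-king},
\[\lambda^+(I(S))\le\lambda^+(I(\langle S\rangle))=\lambda(I(\langle S\rangle))+M\dim\langle S\rangle\le\rho(S).\]
Theorem \ref{thm-rank} therefore provides vectors $g$ such that the polynomial
\[F(x)=\det\big(\beta^x_s(a_{s,i},g_{s,j})\big)_{(s,i,j)\in\lambda^+}\]
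does not vanish at $x_0$. For $b\in\mathcal B$ we have $\beta^{b\cdot x}_s(a,g)=b\,\beta^x_s(b^{-1}a,g)$. Since $b^{-1}$ is triangular and $\lambda^+$ is a multipartition,
\[F(b\cdot x)=\det(b|_U)\,\chi_{\lambda^+}(b)^{-1}F(x)=\chi_\lambda(b)^{-1}F(x).\]
Thus $F|_X$ is a highest weight vector of weight $\lambda$.
\end{proof}

The theorem applies, for example, to the module varieties of any quiver with relations, to commuting varieties, and to the closure of the orbit of any tuple of matrices under simultaneous conjugation or under left and right multiplication.

\section{Future directions}\label{sec-future}

Our argument needs tangent spaces, and hence global generation. Nonnegativity of Schur numbers holds more generally for nef bundles, and for the tautological classes of all matroids \cite{LS}. Corollary \ref{cor-snp} covers the matroids that are realizable over $\C$.

\begin{prob}
Is every strict lattice point of the Schur--Newton polytope in the Schur support for a nef vector bundle, or for a matroid that is not realizable?
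\end{prob}

In Example \ref{ex-wedge}, the partition $(2,2,1,1)$ shows that the criterion of Theorem \ref{thm-rank} can fail on the intersection of two walls. We do not know what happens on a single wall.

\begin{prob}
Let $m=1$, and suppose that exactly one pair of positive parts of $\lambda$ is equal. Does $\df_a(\lambda)=0$ imply $r_a(\lambda)=|\lambda|$?
\end{prob}

Finally, Schubert polynomials play the same role for flags of quotient bundles as Schur polynomials do for one bundle; see \cite{Li} for their positivity.

\begin{prob}
Find the analogue of strictness for permutations, and extend Theorem \ref{thm-main} to irreducible subvarieties of flag varieties.
\end{prob}

\end{document}
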